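# Twisting, Type N, Vacuum Solutions with Two Homothetic Vectors: an Equation of Second Order, and its Uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract:** The equations for twisting, type N×N, vacuum metrics with one Killing and one homothetic vector have previously been reduced to a single ode of third order. We find a two-parameter family of Lorentzian solutions, with two Killing vectors, that is determined by one real ode of **second** order and quadratures. We then determine all invariant algebraic hypersurfaces of the reduced equations, for every homothetic parameter χ. It follows that ours is the only twisting two-parameter family whose invariant curves obey an algebraic ode of second order, and that a rational first integral exists only for χ = 0 and χ = 1. We also characterize Hauser's metric as the only solution in this class that its invariant curve does not determine.

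## 1. The Local Metric and its Equations

Hauser's metric¹ is still the only Lorentzian, twisting, type N vacuum solution known in closed form. In search of others, Finley² imposed one Killing and one homothetic vector on the complex field equations, and obtained two ode's for two functions. Apart from Hauser's case, the lowest order that we know to have been reached for Lorentzian solutions is three.³ For two Killing vectors, Chinea⁴ found an additional first integral and raised the possibility of a real equation of second order. Chinea and Navarro-Lérida⁵ noted that no such integral was known for a general homothetic parameter.

We obtain the second-order equation on the zero level of Chinea's integral (Theorem 2). We then prove that no other algebraic constraint gives a twisting family of second order, and we settle when an additional rational integral exists (Theorem 3). All considerations are local and analytic.

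The equations of Ref. 2 use coordinates $\{v,y,u\}$ and the derivatives $\partial_1=\partial_v$, $\partial_2=\partial_y$, $\partial_3=\partial_u+a\partial_v$:

$$
\begin{gathered}
\lambda_{22}=\Delta\lambda,\qquad \lambda_{33}+2a_1\lambda_3+a_{31}\lambda=\gamma\lambda,\qquad \Delta_3=0=\gamma_2,\\
a_2(\lambda_{23}+\lambda_{32})+a_{22}\lambda_3+a_{32}\lambda_2+\tfrac12a_{322}\lambda=0 .
\end{gathered}\tag{1}
$$

The twist is proportional to $a_2$, and the two curvatures to $\Delta_1$ and $\gamma_1$.

We replace $v$ by $t=\int\lambda\,dv$, so that $\partial_2=\partial_y-L\partial_t$ and $\partial_3=\partial_u-\tilde L\partial_t$. The commutators give

$$
L_t=-\lambda_2/\lambda,\qquad \tilde L_t=-\lambda_3/\lambda-a_1,\qquad 2i\Sigma\equiv\partial_3L-\partial_2\tilde L=\lambda a_2 .
$$

Twice the left side of the last of Eqs. (1) is then

$$
2i\left[(\partial_2-L_t)(\partial_3-\tilde L_t)\Sigma-2\Sigma\,\partial_3L_t\right]=\partial_3^2\partial_2L-\partial_2^2\partial_3\tilde L ,\tag{2}
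$$

and the whole system becomes

$$
\Delta=-(\partial_2L)_t,\quad \gamma=-(\partial_3\tilde L)_t,\quad \partial_3\Delta=0=\partial_2\gamma,\quad \partial_3^2\partial_2L=\partial_2^2\partial_3\tilde L .\tag{3}
$$

The Lorentzian case is $y=\zeta$, $u=\bar\zeta$, with $t$ real and $\tilde L=\bar L$. Eqs. (3) are then the standard conditions⁶ for

$$
\begin{gathered}
{\bf g}=2(r^2+\Sigma^2)\,d\zeta\,d\bar\zeta-2\omega\left[dr+W d\zeta+\bar W d\bar\zeta-{\rm Re}(\partial_2\bar L_t)\,\omega\right],\\
\omega=dt+L\,d\zeta+\bar L\,d\bar\zeta,\qquad W=-(r+i\Sigma)L_t+i\partial_2\Sigma ,
\end{gathered}\tag{4}
$$

to be a vacuum metric whose only curvature component is $\Psi_4\propto\gamma_t/(r+i\Sigma)$.

## 2. The Reduced Equations as a Polynomial Vector Field

With one Killing and one homothetic vector, coordinates may be chosen² so that $a/s$ and $\lambda/s^{\chi-1}$ depend only on $v/s^2$, where $s=y+u$. The value $\chi=0$ corresponds to two Killing vectors. We abbreviate

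$$
n=\chi+1,\qquad \mu=2\chi-1,\qquad c=(\chi-1)(\chi-2).
$$

We may take $t=s^n\xi$, with $\xi$ a function of $v/s^2$. Then $\alpha\equiv s\,\partial_2\xi$ and $\beta\equiv s\,\partial_3\xi$ are functions of $\xi$, and

$$
L=-s^{n-1}(n\xi+\alpha),\qquad \tilde L=-s^{n-1}(n\xi+\beta).
$$

A prime denotes $d/d\xi$, and we write $\Delta=D/s^2$, $\gamma=G/s^2$. All but the last of Eqs. (3) become

$$
\begin{aligned}
D&=\alpha\alpha''+(\alpha'+n)(\alpha'+n-1),&\qquad \beta D'&=2D,\\
G&=\beta\beta''+(\beta'+n)(\beta'+n-1),&\qquad \alpha G'&=2G,
\end{aligned}\tag{5}
$$

while the twist is

$$
2i\Sigma=s^{n-2}\left[\alpha(\beta'+1)-\beta(\alpha'+1)\right].\tag{6}
$$

A **solution** will always have $DG\ne0$, which is the condition for type N×N. Hence $\alpha\beta\neq0$, and neither $D$ nor $G$ is constant. Lorentzian solutions have $\beta=\bar\alpha$ and $G=\bar D$.

For the last equation we set

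$$
A=\alpha'+\mu,\quad B=\beta'+\mu,\quad U=c(A+2)-GA,\quad V=c(B+2)-DB .
$$

We have $\partial_2L=-s^{n-2}\sigma$, where $\sigma=n(n-1)\xi+\alpha(A+2)$ and $\sigma'=D$. Therefore $\partial_3^2\partial_2L=-s^{n-4}(c\sigma+\beta DB)$, and the last of Eqs. (3) reads

$$
\alpha U=\beta V\equiv Z .\tag{7}
$$

This needs to be imposed only at one point, because Eqs. (5) give both sides the same derivative,

$$
Z'=c(D+G)-DG-c\,n(n-1).\tag{8}
$$

In the Lorentzian case, Eqs. (5) and (7) agree with Eqs. (27)–(30) of Ref. 5.

A constant rescaling of $(\xi,\alpha,\beta)$ merely rescales the metric. Up to that freedom, and translations of $\xi$, the solutions with $Z\neq0$ are orbits of a polynomial vector field on $\mathbb C^4$:

$$
\begin{aligned}
{\cal V}\equiv Z\frac{d}{d\xi}={}&U\left\{\left[D-c+(\mu-2)A-A^2\right]\partial_A+2G\,\partial_G\right\}\\
&+V\left\{\left[G-c+(\mu-2)B-B^2\right]\partial_B+2D\,\partial_D\right\}.
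\end{aligned}\tag{9}
$$

## 3. An Invariant Curve, and the Place of Hauser's Solution

A twisting solution has no homothetic vectors beyond the two imposed.⁷ A homothety between two such metrics must therefore match their two-dimensional, non-Abelian symmetry algebras. It acts on $y$ and $u$ by separate reparametrizations,⁶ possibly interchanging them. These must then have the form $y\to\kappa y+y_0$, $u\to\kappa u-y_0$, which leaves $D$ and $G$ unchanged. Thus the plane curve traced by $(D,G)$ is an invariant of the metric, up to the interchange of its coordinates.

Along this curve, Eqs. (5) and (7) give

$$
w\equiv\frac\beta\alpha=\frac{d\ln G}{d\ln D},\qquad \beta'-w\alpha'=2\frac{dw}{d\ln G},\qquad U=wV .\tag{10}
$$

The last two equations are linear in $A$ and $B$. Their determinant is $\pm Q/\alpha^2$, where

$$
Q\equiv\alpha^2(G-c)-\beta^2(D-c).
$$

Where $Q\ne0$, both $A$ and $B$ are rational in $D$, $G$, $dG/dD$ and $d^2G/dD^2$. The curve then determines $\alpha$ up to a constant factor, through $d\ln\alpha=\frac12\alpha'\,d\ln G$. Inserting $A$ into Eqs. (5) gives a third-order equation for the curve.

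Eqs. (5) and (7) also give

$$
Q'=-4(\chi-1)\left[\alpha(G-k)-\beta(D-k)\right],\qquad k\equiv\tfrac12(\chi-2)(2\chi+1).\tag{11}
$$

In particular, **$Q$ is a first integral when $\chi=1$**.

**Theorem 1.** *A twisting solution has $Q\equiv0$ if and only if it is Hauser's. Every other twisting solution is determined, up to a constant scale, by $\chi$ and its curve $(D,G)$.*

*Proof.* Suppose $Q\equiv0$. If $\chi=1$, then $G\alpha^2=D\beta^2$, and Eq. (7) reads $\alpha G(\alpha'+1)=\beta D(\beta'+1)$. The quotient of these equations makes the twist (6) vanish.

If $\chi\ne1$, Eq. (11) gives $\alpha(G-k)=\beta(D-k)$. Together with $Q=0$, this yields

$$
(G-D)\left[(G-c)(D-c)-(c-k)^2\right]=0 .
$$

The case $G\equiv D$ gives $\alpha=\beta$ and no twist, so the bracket vanishes. Differentiating it and using $Q=0$ gives $\alpha G+\beta D=0$, and hence $2DG=k(D+G)$.

Unless $k=2c$, this relation and the bracket make $D+G$ and $DG$ both constant, which is impossible. So $k=2c\ne0$, that is,

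$$
\chi=\tfrac52,\qquad 1/D+1/G=\tfrac43 .
$$

The functions $v=3/(8\gamma)$ and $x=3/(8\Delta)$ now satisfy $x+v=\frac12s^2$, so that $a=s$. These are Hauser's data, as given in Ref. 2. Conversely, on this curve $\alpha G+\beta D=0$, and therefore $Q=c(\alpha^2G^2-\beta^2D^2)/DG=0$. ∎

## 4. When Both Vectors are Killing: an Equation of Second Order

Let $\chi=0$. Eqs. (5) give

$$
[\alpha(\alpha'+1)]'=D,\qquad (G\alpha^2)'=2G\alpha(\alpha'+1),
$$

and the two similar equations for $\beta$. Hence

$$
I\equiv G\alpha^2+D\beta^2-2\alpha\beta(\alpha'+1)(\beta'+1)\tag{12}
$$

is constant. This is Chinea's integral.⁴ It scales quadratically with the solution, so fixing a non-zero value only fixes the scale of the metric. The level $I=0$ is scale invariant, and there the order does drop.

For Lorentzian solutions we define real variables by

$$
G\alpha^2=\rho^2e^{i\psi},\qquad 2\alpha=\rho\,(M+iN),\qquad \Pi\equiv\alpha(\bar\alpha'+1)=\tfrac12\rho\,(P+iS),\tag{13}
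$$

with $\rho>0$. The twist is $\Sigma=\rho S/2s$, and the condition $I=0$ becomes

$$
P^2+S^2=4\cos\psi .\tag{14}
$$

Let a dot denote $(|\alpha|^2/\rho)\,d/d\xi$. Eqs. (5) give

$$
\begin{gathered}
[\ln(G\alpha^2)]^{\textstyle\cdot}=P-iS,\qquad (\ln\alpha)^{\textstyle\cdot}=\tfrac12(P-iS)-\tfrac12(M-iN),\\
|\alpha|^2\,\Pi'=G\alpha^2+|\Pi|^2-\Pi^2+(\alpha-\bar\alpha)\Pi .
\end{gathered}
$$

Separating real and imaginary parts, and using Eq. (14), we find

$$
\begin{aligned}
\dot\rho&=\tfrac12P\rho,&\quad \dot M&=\tfrac12(SN-M^2-N^2),&\quad \dot P&=S(\tfrac32S-N),\\
\dot\psi&=-S,&\quad \dot N&=-\tfrac12SM,&\quad \dot S&=2\sin\psi+NP-\tfrac32PS .
\end{aligned}\tag{15}
$$

Eq. (7) says that $\alpha U$ is real. With $z=M+iN$, we have

$$
|\alpha|^2\alpha U=\tfrac14\rho^3\left[(z^2-2e^{i\psi})(P-iS)+4e^{i\psi}\bar z\right].
$$

Wherever the twist is non-zero, $\psi$ can serve as the independent variable. Interchanging $\zeta$ and $\bar\zeta$ if necessary, we take $S>0$. Eqs. (14) and (15) then express $S$, $N$ and $M$ through the single function $P(\psi)$:

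$$
S=\sqrt{4\cos\psi-P^2},\qquad N=\frac{dP}{d\psi}+\frac32S,\qquad M=2\frac{dN}{d\psi}.\tag{16}
$$

The reality of $\alpha U$ becomes **one real ode of second order**,

$$
S\,(M^2-N^2-2\cos\psi)+2P\,(\sin\psi-MN)+4\,(N\cos\psi-M\sin\psi)=0 .\tag{17}
$$

The remaining quantities follow by quadratures:

$$
\ln\rho=-\int\frac{P\,d\psi}{2S},\qquad \xi=-\int\frac{\rho\,(M^2+N^2)}{4S}\,d\psi,\qquad L=-\xi-\tfrac12\rho\,(M+iN).\tag{18}
$$

**Theorem 2.** *Let $P(\psi)$ be a real solution of Eqs. (16) and (17), on an interval where $S>0$, $M^2+N^2>0$ and $SM\ne PN+2\sin\psi$. Then Eqs. (4) and (18), with $t=(\zeta+\bar\zeta)\,\xi$, define a Lorentzian vacuum metric of type N, with non-zero twist and two Killing vectors.*

*Apart from a constant scale, these metrics have two essential parameters, and none is Hauser's. Conversely, every twisting Lorentzian solution with $\chi=0$ and $I=0$ satisfies Eq. (17) where its twist is non-zero, and its twist vanishes for at most one value of $\xi$.*

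*Proof.* At one point of the interval, put $\rho=1$ and define $\alpha$, $\alpha'$ and $G=\bar D$ by Eqs. (13). These data satisfy $I=0$ and Eq. (7), and Eqs. (5) preserve both conditions. By the derivation above, the resulting solution provides a solution of Eq. (17) with the given values of $P$, $N$ and $M$ at that point.

The $M$-derivative of the left side of Eq. (17) is $2(SM-PN-2\sin\psi)\neq0$. So Eq. (17) can be solved locally for $d^2P/d\psi^2$, and the two solutions coincide. The curvature is non-zero because $G'=2G/\alpha\neq0$.

Admissible data exist. At $\psi=0$, $P=0$, $S=2$, Eq. (17) reads $M^2=(N-1)^2+1$, which has simple real roots for every $N$. An open set of initial values $(P,dP/d\psi)$ is therefore allowed. By Theorem 1, different orbits have different invariant curves, so both parameters are essential. Hauser's metric is excluded, since it has $\chi=\frac52$.

It remains to bound the zeros of the twist. We use Eqs. (14), (15) and (17), which hold along the whole solution, and put $R=P-2M$.

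- By Eq. (2), $\Sigma$ obeys a regular, linear, homogeneous ode of second order. Hence the zeros of $S$ are simple.
- At $S=0$, Eq. (17) reads $R\dot S=0$, so $R=0$.
- At $R=0$, Eq. (17) reads $S\,(M^2+N^2-NS+\frac12S^2)=0$, so $S=0$.

Thus $R$ and $S$ have the same zeros. At each of them $\dot R=M^2+N^2>0$, so there is at most one. ∎

## 5. All Invariant Hypersurfaces

An algebraic hypersurface $F=0$ is invariant under ${\cal V}$ when ${\cal V}F=\kappa F$ for some polynomial $\kappa$. Such an $F$ is called a Darboux polynomial, and $\kappa$ is its cofactor. Every factor of a Darboux polynomial is again one.

Since $U=Z/\alpha$ and $V=Z/\beta$, we have four examples for every $\chi$:

$$
{\cal V}D=2V\,D,\quad {\cal V}G=2U\,G,\quad {\cal V}U=(Z'-\alpha'U)\,U,\quad {\cal V}V=(Z'-\beta'V)\,V .\tag{19}
$$

When $c=0$, the polynomials $U=-GA$ and $V=-DB$ are reducible, and we list $A$ and $B$ in their place. The two first integrals supply one more example each:

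$$
\begin{aligned}
\chi=0:&\quad J_0=GV^2+DU^2-2(A+2)(B+2)UV=I\,U^2V^2/Z^2,\\
\chi=1:&\quad J_1=DB^2-GA^2=Q\,DGA^2B^2/Z^2 .
\end{aligned}\tag{20}
$$

We call the polynomials in this list **basic**.

**Theorem 3.** *Let $\chi$ be any complex number.*

*a) Up to constant factors, the basic polynomials are the only irreducible Darboux polynomials of ${\cal V}$.*

*b) The curves $G(D)$ of a two-parameter family of twisting solutions satisfy an algebraic ode of second order if and only if $\chi=0$ and $I=0$.*

*c) Eqs. (5) and (7) have a non-constant first integral that is rational in $\alpha,\beta,\alpha',\beta',D,G$ only for $\chi=0$ and $\chi=1$. It is then a rational function of $I$ or of $Q$, respectively.*

*Proof of a).* The proof⁸ has four steps.

**Step 1: the leading flow.** Give $A,B$ weight 1 and $D,G$ weight 2. Then ${\cal V}={\cal V}_4+{\cal V}_3+\cdots$, where ${\cal V}_j$ raises weight by $j$. With $\nu=\mu-2$,

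$$
\begin{aligned}
{\cal V}_4&=-GA\,(D-A^2)\,\partial_A-DB\,(G-B^2)\,\partial_B,\\
{\cal V}_3&=-GA\,(\nu A\,\partial_A+2G\,\partial_G)-DB\,(\nu B\,\partial_B+2D\,\partial_D).
\end{aligned}
$$

Cofactors therefore have weight at most 4. Put $f=D/A^2-1$, $g=G/B^2-1$ and $\iota=f/g$. Then

$$
\begin{aligned}
{\cal V}_4f&=2DG\,f,&\qquad {\cal V}_3f&=2(f+1)(\nu GA-DB),\\
{\cal V}_4g&=2DG\,g,&\qquad {\cal V}_3g&=2(g+1)(\nu DB-GA).
\end{aligned}\tag{21}
$$

Thus $D$, $G$ and $\iota$ are first integrals of ${\cal V}_4$. Their level curves are conics in the variables $(1/A,1/B)$, irreducible when $DG\neq0$ and $\iota\ne0,1,\infty$.

Consider an irreducible hypersurface, invariant under ${\cal V}_4$, on which none of $A,B,D,G,f,g$ vanishes identically. It is swept out by non-constant orbits, so its image in $(D,G,\iota)$-space is a surface. The preimage of that surface is irreducible; this includes the case $\iota=1$, where it is $DB^2=GA^2$. The hypersurface is therefore the whole preimage.

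The leading form of a Darboux polynomial $F$ of ${\cal V}$ is a Darboux polynomial of ${\cal V}_4$. By what we have just shown, it equals

$$
A^iB^jf^m\varphi(D,G,\iota),
$$

with integers $i,j,m$, and with $\varphi$ rational and homogeneous in $(D,G)$.

**Step 2: a residue condition.** The rational function $\hat F=F\,(-G/U)^i(-D/V)^j$ has leading form $f^m\varphi$ and a polynomial cofactor $\hat\kappa$. Write $\hat F=f^m\varphi\,(1+h+\cdots)$, with $h$ rational of weight $-1$. The weight-3 part of ${\cal V}\ln\hat F=\hat\kappa$ is

$$
{\cal V}_4h+{\cal V}_3\ln(f^m\varphi)=\hat\kappa_3 .\tag{22}
$$

A generic conic contains four points with $f=g=0$, namely $A_0=\pm\sqrt D$, $B_0=\pm\sqrt G$. Near each of them $f$ is a local coordinate, and

$$
A=A_0(1+f)^{-1/2},\qquad B=B_0(1+f/\iota)^{-1/2},\qquad {\cal V}_4=2DG\,f\,\partial_f .
$$

Hence the Laurent series of ${\cal V}_4h$ in $f$ has no constant term. We denote constant terms by $[\,\cdot\,]_0$. Eqs. (21) give

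$$
\begin{aligned}
[{\cal V}_3\ln f]_0&=\nu\,GA_0+(\iota^{-1}-2)\,DB_0,\\
[{\cal V}_3\ln\iota]_0&=(\mu-\iota)\,GA_0-(\mu-\iota^{-1})\,DB_0 .
\end{aligned}
$$

Since $\hat\kappa_3$ is a polynomial of weight 3,

$$
[\hat\kappa_3]_0=(k_1G+k_2D)A_0+(k_3D+k_4G)B_0
$$

for some constants $k_1,\dots,k_4$. The signs of $A_0$ and $B_0$ are independent, so Eq. (22) yields two equations. Writing $\varphi_\iota=\iota\,\partial_\iota\ln\varphi$, and similarly $\varphi_D$ and $\varphi_G$, they are

$$
\begin{aligned}
m\nu+(\mu-\iota)\,\varphi_\iota-2\varphi_G&=k_1+k_2D/G,\\
m(\iota^{-1}-2)-(\mu-\iota^{-1})\,\varphi_\iota-2\varphi_D&=k_3+k_4G/D .
\end{aligned}\tag{23}
$$

By homogeneity, $\varphi_D+\varphi_G$ is constant. Adding Eqs. (23) therefore gives

$$
\partial_\iota\ln\varphi=\frac{m+\iota\,\Theta}{\iota\,(\iota^2-1)},\qquad \Theta={\rm const}-k_2\frac DG-k_4\frac GD .
$$

The residues $e_\pm=\frac12(m\pm\Theta)$ at $\iota=\pm1$ must be integers. So $k_2=k_4=0$, and

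$$
f^m\varphi=(f-g)^{e_+}(f+g)^{e_-}\,\varphi_0(D,G).
$$

Now $\varphi_G$ is independent of $\iota$. The first of Eqs. (23) can thus have no pole at $\iota=\pm1$, which requires

$$
e_+(\mu-1)=0=e_-(\mu+1).\tag{24}
$$

The same equation shows that $\varphi_G$ is constant, so $\varphi_0$ is a monomial.

The values $\mu=1$ and $\mu=-1$ are $\chi=1$ and $\chi=0$. The leading forms of $J_1$ and $J_0$ are $A^2B^2(f-g)$ and $DGA^2B^2(f+g)$. Consequently $F$ has the same leading form as some $F_0$ that is a constant times a product of integer powers of basic polynomials.

**Step 3: the cofactors agree.** Let $\kappa$ be the cofactor of $F/F_0$, whose leading form is 1. Then $\kappa$ has weight at most 3. By the argument used for Eq. (22), $\kappa_3$ vanishes at the four points $(A_0,B_0)$.

We also use the following fact. At a zero of ${\cal V}$, the cofactor of a Darboux polynomial is a sum of eigenvalues of the linear part of ${\cal V}$. This is seen by applying ${\cal V}$ to the lowest term of the polynomial's Taylor series there. So $\kappa$ is an integer combination of those eigenvalues.

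*Suppose $c\ne0$.* Then ${\cal V}$ vanishes on the irreducible surface $U=V=0$, that is, $G=c+2c/A$ and $D=c+2c/B$. By Eqs. (19), the eigenvalues there are $0,0,Z',Z'$, with

$$
Z'=-4c^2/(AB)-2c\mu .
$$

On this surface $\kappa$ is therefore a fixed integer multiple of $Z'$. No polynomial of weight at most 3 produces a term $1/(AB)$, so the multiple is zero.

The monomials $D$, $G$, $DA$, $GB$ and $A^pB^q$ with $p+q\le3$ remain linearly independent on the surface. Hence $\kappa=k_5U+k_6V$, with constant coefficients. Then $\kappa_3=-k_5GA-k_6DB$, which vanishes at the four points only if $\kappa=0$.

*Suppose $c=0$.* Then ${\cal V}$ vanishes on $D=G=0$ with nilpotent linear part, so $\kappa$ vanishes there. It is thus a combination of $D$, $G$, $DA$, $DB$, $GA$ and $GB$. The condition at the four points removes the last four terms. On $A=B=0$ the eigenvalues are $0,0,-DG,-DG$, and this removes the first two. Again $\kappa=0$.

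**Step 4: conclusion.** The cofactors of the basic polynomials are linearly independent. Indeed, their leading forms are

$$
-2DB,\qquad -2GA,\qquad GA^2-DG,\qquad DB^2-DG,\qquad 2(GA^2+DB^2-DG),\tag{25}
$$

the last occurring only for $J_0$ or $J_1$. So the cofactor of $F$ determines the exponents in $F_0$. By Steps 1–3, it therefore determines the weight of $F$.

Multiply $F$ and $F_0$ by a product of basic polynomials that clears the denominator of $F_0$. Their difference is then a polynomial with the same cofactor and lower weight, so it vanishes. Thus $F=F_0$.

Finally, the first four basic polynomials are irreducible, and $J_0$ and $J_1$ are prime to them. This proves a).

*Proof of b).* By Section 3, the quantities $D$, $G$, $dG/dD$, $d^2G/dD^2$ are birational coordinates on $\mathbb C^4$. A two-parameter family of orbits obeying an algebraic relation among them is therefore Zariski dense in an invariant hypersurface. We go through the list in a).

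- The hypersurfaces $D=0$ and $G=0$ are not of type N×N.
- By Eq. (7), a solution lying in $U=0$ also lies in $V=0$, and conversely. Such solutions fill at most a surface.
- The hypersurface $J_1=0$ has no twist, by Theorem 1.

Only $J_0=0$ remains. Conversely, $J_0=0$ is an algebraic ode of second order when written in these coordinates.

*Proof of c).* Since $\alpha=Z/U$ and $\beta=Z/V$, a rational first integral is rational in $Z,A,B,D,G$. Expand it as $\sum_jZ^jf_j(A,B,D,G)$. Because ${\cal V}Z=Z'Z$, each term is itself a first integral, and ${\cal V}f_j=-jZ'f_j$.

The numerator and denominator of $f_j$ are then Darboux polynomials, so $f_j$ is a product of integer powers of basic ones. The leading form of $Z'$ is $-DG$, which is not in the span of the first four entries of (25). For $\chi\ne0,1$, only a constant survives. For $\chi=0$ or $1$, the independence of the cofactors and Eqs. (20) make each term a constant times a power of $I$ or $Q$. ∎

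We have not solved Eq. (17) in closed form. Theorem 3 concerns algebraic constraints and first integrals. It does not exclude further one-parameter families or isolated explicit solutions, nor a splitting of the third-order equation into two successive equations of lower order.
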